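\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{fact}[teo]{Fact}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{coralpha}[theoremalpha]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbC}{\mathbb C}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cC}{\mathcal C}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\ab}{\mathrm{ab}}
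\newcommand{\fl}{\mathrm{fppf}}
\newcommand{\Bunr}{\mathfrak{Bun}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\dlog}{dlog}

\title{Torsors and principal bundles on the generic curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, in any characteristic, the components of the Picard scheme of the generic curve of genus $g\geq 3$ form a direct summand of order $2g-2$ of the Weil--Ch\^atelet group of its Jacobian. We answer a question of Li, Litt, Salter and Srinivasan about this group. For every reductive group $G$, we determine the topological types of the $G$-bundles on the generic curve.
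\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper we study the \emph{Weil--Ch\^atelet group} $H^1(K,J)$, which classifies the torsors under the Jacobian $J$ of the \emph{generic curve} $C$ of genus $g\geq 3$. Here $K$ is the function field of the moduli stack $\cM_g$ over a field $k=\ov k$ of characteristic $p\geq 0$.

\vspace{0.2cm}

The basic examples of such torsors are the components $\Pic^d$ of the Picard scheme $\Pic_{C/K}$. The strong Franchetta conjecture, proved by Mestrano \cite{Mes} and Kouvidakis \cite{Kou} over $\bbC$ and by Schr\"oer \cite{Sch} in general, says that $\Pic_{C/K}(K)$ is generated by the canonical class. In particular, $[\Pic^1]$ has order $2g-2$ in $H^1(K,J)$.

For Grothendieck's section conjecture, what matters is the \emph{divisibility} of this class, which controls the splitting of the abelianized fundamental exact sequence of $C$ (see \cite{HS}). Li, Litt, Salter and Srinivasan proved that $[\Pic^1]$ is not divisible if $p$ is zero or large with respect to $g$. In \cite[Rmk. 6.1.5]{LLSS} they asked:
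\begin{itemize}
\item What is the order of $[\Pic^1]$ in the quotient of $H^1(K,J)$ by its divisible part?
\item Does $[\Pic^1]$ generate this quotient?
\end{itemize}
Our first result answers both questions, in every characteristic.

\begin{theoremalpha}\label{MainA}(see Theorems \ref{T:theta}, \ref{T:ramified})
Let $g\geq 3$.
\begin{enumerate}
\item\label{A1} There is a homomorphism
$$\theta:H^1(K,J)\longrightarrow \bbZ/(2g-2)\bbZ \quad\text{ such that }\quad \theta([\Pic^d])=d \ \text{ for every } d\in\bbZ.$$
Hence $[\Pic^1]$ generates a direct summand of $H^1(K,J)$, and its order modulo the divisible part is exactly $2g-2$.
\item\label{A2} For every prime $\ell\neq p$, the group $H^1(K,J)/\ell H^1(K,J)$ is infinite. Hence $[\Pic^1]$ does not generate the quotient of $H^1(K,J)$ by its divisible part.
\item\label{A3} If $k=\bbC$, then $H^1(K,J)$ has no non-zero divisible subgroup.
\end{enumerate}
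\end{theoremalpha}

Ground fields that are not algebraically closed are discussed in Remark \ref{R:fields}. The closest earlier results are the following:
\begin{itemize}
\item The order of $[\Pic^1]$ modulo the divisible part was known to be a multiple of $g-1$, for $p$ zero or large, by \cite[Rmk. 6.1.5]{LLSS}.
\item Over $\bbC$, the topological obstruction attached to $\Pic^1$ has order $2g-2$ on the whole stack $\cM_g$, by Hain--Reed \cite[Thm. 24]{HR}, who build on work of Morita. Moreover, every torsor under the universal Jacobian over the whole of $\cM_g$ is some $\Pic^d$, by Ma \cite{Ma26}.
\end{itemize}
The results over the whole of $\cM_g$ do not give part \eqref{A1}, because a torsor over $K$ dividing $\Pic^d$ may be ramified along any divisor.

\vspace{0.1cm}

Theorem \ref{MainA} determines the order of the \emph{Morita class} at the generic point of $\cM_g$.

\begin{coralpha}\label{MainB}(see Corollary \ref{C:Morita})
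Let $g\geq 3$.
\begin{enumerate}
\item For every $n\geq 1$, the image of $[\Pic^1]$ in $H^2_{\fl}(K,J[n])$ under the Kummer map has order $\gcd(n,2g-2)$.
\item\label{B2} Let $p=0$ and let $L/K$ be a finite extension. If the sequence
$$1\to \pi_1(C_{\ov K})^{\ab}\to \pi_1(C_L)/[\pi_1(C_{\ov K}),\pi_1(C_{\ov K})]\to \Gal(\ov K/L)\to 1$$
splits, then $2g-2$ divides $[L:K]$.
\end{enumerate}
\end{coralpha}

Part \eqref{B2} was proved with $g-1$ in place of $2g-2$ in \cite[\S 1.3]{LLSS}. The number $2g-2$ is optimal, as one sees from an effective canonical divisor.

\vspace{0.2cm}

We then turn to a reductive group $G$. The components $\Bun_G^{\delta}(C)$ of the stack of $G$-bundles on $C$ are indexed by the topological types $\delta\in\pi_1(G)$, and we denote by $\Bunr_G^{\delta}(C)$ their rigidifications by the center of $G$. For $G=\Gm$ the latter are the torsors $\Pic^d$. The next result therefore extends the numerical part of the strong Franchetta conjecture to all reductive groups, and also to gerbes.

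\begin{theoremalpha}\label{MainC}(see Theorems \ref{T:bundles}, \ref{T:gerbes})
Let $g\geq 3$.
\begin{enumerate}
\item\label{C1} For a reductive group $G$ and $\delta\in\pi_1(G)$, the following are equivalent:
\begin{enumerate}[(a)]
\item $C$ carries a $G$-bundle of type $\delta$;
\item $\Bunr_G^{\delta}(C)$ has a $K$-point;
\item $\delta\in(2g-2)\pi_1(G)$.
\end{enumerate}
\item The degree of any class in $H^2_{\fl}(C,\mu_n)$ is a multiple of $2g-2$ in $\bbZ/n\bbZ$.
\item Let $k=\bbC$ and let $\cC_U\to U$ be the universal curve over a non-empty Zariski open subscheme of $\cM_g$. Then the class of a fiber is divisible by $2g-2$ in $H_2(\cC_U(\bbC),\bbZ)$.
\end{enumerate}
\end{theoremalpha}

For example, $C$ carries a $\mathrm{PGL}_r$-bundle of degree $d$ if and only if $\gcd(r,2g-2)$ divides $d$, and every $\mathrm{SO}_r$-bundle on $C$ with $r\geq 3$ is topologically trivial.

Part \eqref{C1} follows from the strong Franchetta conjecture when the derived subgroup of $G$ is simply connected. The new case is the one in which $\pi_1(G)$ has torsion: there a $G$-bundle need not lift to a central extension of $G$ by a torus, because $\Br(C)\neq 0$.

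\vspace{0.2cm}

We construct $\theta$ at one point of the boundary of $\ov\cM_g$, whose dual graph is a M\"obius ladder. Degenerations with a symmetric dual graph were used for related purposes by Ma \cite{Ma19}, who recovered the order of $[\Pic^1]$ from totally degenerate curves, and in \cite{LLSS}. Our proof has two steps. First, \emph{every} torsor is unramified at a valuation of rank two centered at this point (Proposition \ref{P:split}). Second, over the corresponding strictly henselian field, the degree of a line bundle modulo $2g-2$ can be read off from the way two symmetries of the graph move it (Proposition \ref{P:degree}). The resulting formula makes sense for a point of any torsor.

\subsection*{Notations}
We keep $k$, $p$, $K$, $C$ and $J$ as above, and we set
$$m:=g-1\geq 2, \qquad N:=2m=2g-2.$$
The curve $C$ is defined over $K$ because its geometric automorphism group is trivial. A separable closure of a field $L$ is denoted by $L^s$. Cohomology is \'etale unless otherwise indicated. Reductive groups are smooth, connected and defined over $k$. The cocharacter lattice of a torus $S$ is denoted by $X_*(S)$.

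\section{Preliminaries}

Here we set up the degeneration that we will use and state the results that we take from the literature.

\subsection{The M\"obius ladder}

Let $\Gamma$ be the graph with vertices $v_i$, for $i\in\bbZ/N\bbZ$, and with the following set $E$ of edges:
\begin{itemize}
\item the $2m$ \emph{rim edges} $e_i$, oriented from $v_i$ to $v_{i+1}$;
\item the $m$ \emph{rungs} $r_i=r_{i+m}$, joining $v_i$ and $v_{i+m}$, oriented arbitrarily.
\end{itemize}
It is a simple trivalent graph with first Betti number $g$. We will use its automorphisms
$$\tau:v_i\mapsto v_{i+1}\qquad\text{and}\qquad \sigma:v_i\mapsto v_{-i},$$
which send rungs to rungs. A \emph{cycle} with values in an abelian group $M$ is a function $E\to M$ with zero boundary. The lattice $\Lambda:=H_1(\Gamma,\bbZ)$ of integral cycles is a direct summand of $\bbZ^E$. We fix a basis $\lambda_1,\dots,\lambda_g$ of $\Lambda$.

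\begin{lem}\label{L:matrix}
Let $M$ be an abelian group and let $B:E\times E\to M$ be a function such that
\begin{enumerate}[(i)]
\item $B(-,e')$ is a cycle for every $e'\in E$;
\item $z(e)B(e,e')=z(e')B(e',e)$ for every $z\in\Lambda$ and all $e\neq e'$.
\end{enumerate}
Then $B=0$.
\end{lem}
\begin{proof}
The graph $\Gamma$ stays connected after removing two edges $e\neq e'$. This is clear if one of them is a rung. Otherwise the rim is cut into two arcs. One of them has at most $m$ vertices, and a rung at any of its vertices ends on the other arc.

Hence there is $z\in\Lambda$ with $z(e)=1$ and $z(e')=0$, and (ii) gives $B(e,e')=0$. So the cycle $B(-,e')$ is supported on the single edge $e'$. Since $e'$ is not a loop, this cycle is zero.
\end{proof}

\subsection{A totally degenerate curve}\label{s:deg}

Let $C_0$ be the stable curve over $k$ with dual graph $\Gamma$ and rational components, and let $X_i$ be the component corresponding to $v_i$. Each $X_i$ carries three nodes, so $\tau$ and $\sigma$ are induced by unique automorphisms of $C_0$.

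By \cite[\S 1]{DM}, the universal deformation $\cC$ of $C_0$ is a stable curve over $R=k[[t_e:e\in E]]$, with formal equation $xy=t_e$ at the node $e$. The morphism $\Spec R\to\ov\cM_g$ is flat, so $K$ is a subfield of the fraction field of $R$. Set
$$s:=t_{e_0},\qquad \kappa:=k(t_e/s:e\in E),\qquad F:=\kappa((s)).$$
The field $F$ is the completion of the fraction field of $R$ with respect to the order of vanishing at the closed point. In particular $K\subset F$ and $R\subset\kappa[[s]]$.

We order $\bbZ^E$ by comparing first the sum of all the coordinates, then the sum of the rung coordinates, and then the single coordinates in some fixed order. We need three valuations.
\begin{itemize}
\item $\nu:F^*\to\bbZ^E$. On a polynomial in the $t_e$ it is the smallest exponent that occurs. On $F$ it is obtained by applying this valuation to the leading term in $s$. Its residue field is $k$.
\item $w:F^*\to\bbZ^2$, with the lexicographic order. It is the composition of $\nu$ with the two sums above. Thus $w(t_e)=(1,0)$ for a rim edge and $w(t_e)=(1,1)$ for a rung.
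\item $\val:\kappa^*\to\bbZ$, the second component of $w$ on $\kappa$. Thus
\begin{equation}\label{E:val}
\val(t_e/s)=0 \ \text{ for a rim edge},\qquad \val(t_e/s)=1\ \text{ for a rung}.
\end{equation}
\end{itemize}
Let $\kappa'$ be a strict henselization of $(\kappa,\val)$. Let $F'/F$ be the unramified algebraic extension with residue field $\kappa'$, and let $\cO'\subset F'$ be its $s$-adic valuation ring. Then $w$ extends to a henselian valuation of $F'$, with value group $\bbZ^2$ and separably closed residue field.

The scheme $\cC':=\cC\otimes_R\cO'$ is regular, because every $t_e$ is a uniformizer of $\cO'$. Its fibers are $C_{F'}$ and $C_0\otimes_k\kappa'$. A smooth point of $C_0$ lifts to $C(F')$, so that $\Pic_{C/K}(F')=\Pic(C_{F'})$.

\begin{lem}\label{L:action}
Each $\gamma\in\{\tau,\sigma\}$ lifts to a $K$-automorphism of $F'$ that preserves $\cO'$ and the valuation $\val$ of $\kappa'$. The induced automorphism of $C_{F'}=C\otimes_K F'$ extends to $\cC'$, and it acts on $C_0\otimes_k\kappa'$ by $\gamma$ on both factors.
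\end{lem}
\begin{proof}
By universality, $\gamma$ acts compatibly on $\cC$ and on $R$, over $\ov\cM_g$. Hence it fixes $K$. It acts on the generic fiber of $\cC$ through the field of scalars only, since $C$ has no automorphisms.

The element $\gamma^*(t_{\gamma e})$ is equal to $t_e$ up to a unit of $R$. So $\gamma$ extends to $F$, and it acts on $\kappa$ by permuting the homogeneous coordinates $t_e$ up to scalars in $k^*$. It sends rungs to rungs, and therefore it preserves $\val$. Thus it extends to $(\kappa',\val)$, and then to $F'$. We let it act diagonally on $\cC\otimes_R\cO'$.
\end{proof}

We fix these two lifts. Finally, we recall the uniformization of $J_F$.

\begin{fact}\label{F:unif}(see \cite{Mum} and \cite[Ch. III, in particular \S 8]{FC})
Let $T$ be the split torus over $F$ with character lattice $\Lambda$. There is an exact sequence of Galois modules
$$0\to\Lambda\to T(F^s)\to J(F^s)\to 0.$$
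The first map sends $\lambda$ to $Q(\lambda,-)$, where $Q:\Lambda\times\Lambda\to F^*$ is a bimultiplicative pairing of the form
\begin{equation}\label{E:periods}
Q(\lambda,z)=\varepsilon(\lambda,z)\prod_{e\in E}t_e^{\lambda(e)z(e)}\qquad\text{with }\ \varepsilon(\lambda,z)\in R^*.
\end{equation}
\end{fact}

\subsection{Differential forms in positive characteristic}\label{s:forms}

Assume in this subsection that $p>0$. The $t_e$ form a $p$-basis of $F$, and hence of $F'$. So every $a\in F'$ has a unique expansion
$$a=\sum_{\alpha\in\{0,\dots,p-1\}^E}a_{[\alpha]}^p\,t^{\alpha},$$
and the forms $\dlog t_e$ are a basis of $\Omega^1_{F'}$. For a differential form $\omega$, we let $w(\omega)$ be the least value of its coefficients with respect to the exterior products of the $\dlog t_e$.

\begin{lem}\label{L:pbasis}
Let $a\in F'$.
\begin{enumerate}
\item\label{pb1} We have $w(a)=\min_{\alpha}w(a_{[\alpha]}^pt^\alpha)$ and $w(da)=w(a-a_{[0]}^p)\geq w(a)$. Moreover, $b_{[0]}=0$ for every coefficient $b$ of $da$.
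\item\label{pb2} After adding to $a$ an element of the form $b^p-b$, we may assume that $w(a_{[0]})\geq 0$.
\end{enumerate}
\end{lem}
\begin{proof}
The group of Laurent monomials in the $t_e$ has a basis formed by $s$, by $t_{r_0}/s$, and by the ratios $t_{e_i}/t_{e_0}$ and $t_{r_i}/t_{r_0}$ different from $1$. The values of the first two elements are a basis of $\bbZ^2$. The ratios have value zero, and their residues are a $p$-basis of the residue field of $w$. So the terms of least value in the expansion of $a$ cannot cancel. The rest of \eqref{pb1} follows from $d(b^pt^\alpha)=b^pt^\alpha\sum_e\alpha_e\dlog t_e$.

For \eqref{pb2}, put $b=a_{[0]}$ and replace $a$ by $a-b^p+b$. This replaces $b$ by $b_{[0]}$, and $p\,w(b_{[0]})\geq w(b)$ by \eqref{pb1}. Repeat this as long as $w(b)<0$. After finitely many steps the first coordinate of $w(b)$ is non-negative, and after finitely many more steps we have $w(b)\geq 0$.
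\end{proof}

\begin{fact}\label{F:Kato}(Kato, see \cite[Thm. 9.2.4]{GS})
The rule sending $a\dlog b$ to the cyclic algebra $[a,b)$ defines a homomorphism $\Omega^1_{F'}\to\Br(F')[p]$. Its kernel consists of the forms
$$\sum_{e\in E}(b_e^p-b_e)\dlog t_e+dh\qquad\text{with } b_e,h\in F'.$$
\end{fact}

\subsection{Norms}\label{s:norm}

For a finite extension $L/K$, not necessarily separable, we have $H^1(L,J)=H^1(K,\mathrm{Res}_{L/K}J_L)$. The norm of line bundles along $C_L\to C$ therefore induces a homomorphism
$$\Nm_{L/K}:H^1(L,J)\to H^1(K,J).$$
Restriction from $K$ to $L$ followed by $\Nm_{L/K}$ is multiplication by $[L:K]$.

\section{The Weil--Ch\^atelet group of the generic Jacobian}

This section contains the proofs of Theorem \ref{MainA} and Corollary \ref{MainB}.

\subsection{Torsors over $F'$}

The wild part of the next proof is a computation of leading terms, in the spirit of Kato's refined Swan conductor \cite{Kat}.

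\begin{prop}\label{P:split}
The restriction map $H^1(F,J)\to H^1(F',J)$ is zero. In particular, every $J$-torsor over $K$ has an $F'$-point.
\end{prop}
\begin{proof}
Let $L$ be $F$ or $F'$. By Fact \ref{F:unif} and Hilbert's Theorem 90, $H^1(L,J)$ is the kernel of $H^2(L,\Lambda)\to H^2(L,T)$. In other words, it is the group of the elements
$$\chi=\sum_i\chi_i\otimes\lambda_i\in H^1(L,\bbQ/\bbZ)\otimes\Lambda$$
whose associated cyclic algebras satisfy
\begin{equation}\label{E:symbols}
\sum_i\big(\chi_i,Q(\lambda_i,z)\big)=0\ \text{ in }\Br(L),\qquad\text{for every } z\in\Lambda.
\end{equation}
This is a torsion group, so the following two statements suffice.

\vspace{0.1cm}

\underline{Step 1:} A class $\chi\in H^1(F,J)$ of order $n$, with $n$ invertible in $k$, vanishes over $F'$.

Fix a primitive $n$-th root of unity. Represent $\chi_i$ by $c_i\in F^*$ through Kummer theory, and set $c_e:=\prod_ic_i^{\lambda_i(e)}$. The units of $R$ are $n$-th powers. So, by \eqref{E:periods}, the relation \eqref{E:symbols} becomes
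$$\sum_e z(e)\,(c_e)\cup(t_e)=0\qquad\text{in } H^2(F,\bbZ/n\bbZ).$$
We restrict it to the henselization of $F$ at $\nu$. The residue field of $\nu$ is algebraically closed. Hence the cohomology ring of this henselization with coefficients in $\bbZ/n\bbZ$ is that of its tame inertia group, namely the exterior algebra on $(\bbZ/n\bbZ)^E$. We obtain
$$\sum_e z(e)\,\nu(c_e)\wedge\nu(t_e)=0\qquad\text{in }\textstyle\bigwedge^2(\bbZ/n\bbZ)^E.$$
The elements $\nu(t_e)$ are the standard basis of $\bbZ^E$. Let $B(e,e')\in\bbZ/n\bbZ$ be the $e'$-th coordinate of $\nu(c_e)$. Then $B(-,e')$ is a linear combination of the cycles $\lambda_i$, and the last equation is condition (ii) of Lemma \ref{L:matrix}. Therefore $\nu(c_e)\in n\bbZ^E$ for every $e$.

Since $\Lambda$ is a direct summand of $\bbZ^E$, each $c_i$ is a Laurent monomial in the $c_e$. It follows that $w(c_i)\in n\bbZ^2$, and so $c_i$ is an $n$-th power in $F'$.

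\vspace{0.1cm}

\underline{Step 2:} If $p>0$, then $H^1(F',J)$ has no element of order $p$.

Suppose that $\chi$ is such an element. Represent $\chi_i$ by $a_i\in F'$ through Artin--Schreier theory, with $a_i$ normalized as in Lemma \ref{L:pbasis}\eqref{pb2}. Set $\mu:=\min_iw(a_i)$. We have $\mu<0$, since otherwise $\chi=0$ by Hensel's lemma.

Put $a_e:=\sum_i\lambda_i(e)a_i$. Conversely, the $a_i$ are integral combinations of the $a_e$. So Lemma \ref{L:pbasis}\eqref{pb1} gives
\begin{equation}\label{E:mu}
\min_ew(da_e)=\min_iw(da_i)=\mu.
\end{equation}
Fix $z\in\Lambda$ and set $\omega:=\sum_ia_i\dlog Q(\lambda_i,z)$, so that $w(\omega)\geq\mu$. By \eqref{E:symbols} and Fact \ref{F:Kato}, we can write
$$\omega=\sum_e(b_e^p-b_e)\dlog t_e+dh.$$
In the expansion of the coefficient of $\dlog t_e$ in $\omega$, the term with $\alpha=0$ is $b_e^p-(b_e)_{[0]}^p$. By Lemma \ref{L:pbasis}\eqref{pb1}, its value is at least $\mu$. If $w(b_e)<0$, this value is equal to $p\,w(b_e)$. In all cases we get $w(b_e)>\mu$, and hence
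\begin{equation}\label{E:domega}
w(d\omega)=w\Big(\sum_edb_e\wedge\dlog t_e\Big)>\mu.
\end{equation}
On the other hand, \eqref{E:periods} gives
$$d\omega=\sum_ez(e)\,da_e\wedge\dlog t_e+\sum_ida_i\wedge\dlog\varepsilon(\lambda_i,z).$$
For $\varepsilon\in R^*$, the coefficients $\varepsilon^{-1}t_e\,\partial\varepsilon/\partial t_e$ of $\dlog\varepsilon$ lie in the maximal ideal of $R$. So the second sum has value greater than $\mu$, and by \eqref{E:domega} the same holds for the first sum.

Let $M:=\{a: w(a)\geq\mu\}/\{a:w(a)>\mu\}$, and let $B(e,e')\in M$ be the class of the coefficient of $\dlog t_{e'}$ in $da_e$. Condition (i) of Lemma \ref{L:matrix} holds because $e\mapsto a_e$ is a cycle, and we have just proved condition (ii). Thus $B=0$, which contradicts \eqref{E:mu}.
\end{proof}

\subsection{Line bundles on $C_{F'}$}

We now attach combinatorial invariants to line bundles. They refine the specialization of divisors from a curve to its dual graph (see \cite{Bak}).

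Let $\cL$ be a line bundle on $\cC'$, and let $d_i(\cL)$ be its degree on $X_i\otimes\kappa'$. For every $i$, choose an isomorphism between the restriction of $\cL$ to $X_i\otimes\kappa'$ and the base change of a line bundle on $X_i$. Choose also $k$-bases of the fibers of these line bundles at the nodes. The gluing of $\cL$ along the oriented edge $e$ is then multiplication by some $g_e\in(\kappa')^*$. For $z\in\Lambda$, we set
$$h_z(\cL):=\sum_{e\in E}z(e)\val(g_e)\in\bbZ.$$
This does not depend on the bases, because $\val$ vanishes on $k^*$. It does not depend on the isomorphisms, because $z$ is a cycle. It is additive in $\cL$ and in $z$. By Lemma \ref{L:action}, for $\gamma\in\{\tau,\sigma\}$ we have
\begin{equation}\label{E:equiv}
d_i(\tau^*\cL)=d_{i+1}(\cL),\qquad d_i(\sigma^*\cL)=d_{-i}(\cL),\qquad h_z(\gamma^*\cL)=h_{\gamma z}(\cL).
\end{equation}

We need two cycles. The first is the rim $z_0:=\sum_ie_i$. To define the second, observe that each vertex meets exactly one rung and exactly one rim edge $e_i$ with $i$ odd. So the sum of all the rungs and all these rim edges is a cycle modulo $2$, and we lift it to $z_1\in\Lambda$. Since $\tau e_i=e_{i+1}$ and $\sigma e_i=-e_{-i-1}$, we have
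\begin{equation}\label{E:cycles}
\sigma z_0=-z_0,\qquad \tau z_1\equiv\sigma z_1\equiv z_1+z_0 \pmod{2\Lambda}.
\end{equation}
Define three homomorphisms $\Pic(\cC')\to\bbZ/N\bbZ$ by
$$\varphi:=\sum_{i\in\bbZ/N\bbZ}i\,d_i+m\,h_{z_1},\qquad \psi:=h_{z_0},\qquad \varphi':=m\varphi+\binom m2\psi.$$

\begin{prop}\label{P:degree}
The homomorphisms $\varphi$ and $\varphi'$ factor through $\Pic(C_{F'})$. Writing this group additively, we have
\begin{equation}\label{E:degree}
\deg x\equiv\varphi'(\sigma^*x-x)-\varphi(\tau^*x-x)\pmod N\qquad\text{for every } x\in\Pic(C_{F'}).
\end{equation}
\end{prop}
\begin{proof}
Since $\cC'$ is regular, $\Pic(C_{F'})$ is the quotient of $\Pic(\cC')$ by the subgroup generated by the line bundles $\cL_j:=\cO_{\cC'}(X_j')$, where $X'_j:=X_j\otimes\kappa'$. The degree of $\cL_j$ is $-3$ on $X'_j$, it is $1$ on the three adjacent components, and it is $0$ elsewhere. Therefore
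$$\sum_ii\,d_i(\cL_j)=(j+1)+(j-1)+(j+m)-3j=m.$$

To compute $h_z(\cL_j)$, we use on each $X_i'$ with $i\neq j$ the natural isomorphism of $\cL_j$ with $\cO_{X'_i}(X'_i\cap X'_j)$. On $X'_j$ we use multiplication by $s$, which identifies $\cL_j$ with the ideal sheaf of the three nodes of $X_j'$. At a node not lying on $X_j$, the gluing constant is $1$. At a node $e$ lying on $X_j$, write $xy=t_e$ with $X'_j=\{y=0\}$. The local generator $1/y$ of $\cL_j$ is a $k$-basis on the adjacent component. On $X'_j$ it becomes $s/y=(s/t_e)x$, and $x$ is a $k$-basis. Thus $g_e=(t_e/s)^{\pm1}$, and \eqref{E:val} gives
$$h_z(\cL_j)=\pm z(r_j).$$
We conclude that $\psi(\cL_j)=0$ and $\varphi(\cL_j)=m+m=0$. This proves the first assertion.

From \eqref{E:equiv} and \eqref{E:cycles} we get the following identities, with values in $\bbZ/2m\bbZ$:
$$\varphi\circ\tau^*-\varphi=-\deg+\,m\psi,\qquad \varphi\circ\sigma^*-\varphi=-2\sum_ii\,d_i+m\psi,\qquad \psi\circ\sigma^*-\psi=-2\psi.$$
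The last two imply that
$$\varphi'\circ\sigma^*-\varphi'=m^2\psi-m(m-1)\psi=m\psi.$$
Subtracting the first identity from this one, we obtain \eqref{E:degree}.
\end{proof}

\subsection{The degree of a torsor}

We can now combine the two Propositions.

\begin{teo}\label{T:theta}
There is a homomorphism $\theta:H^1(K,J)\to\bbZ/N\bbZ$ such that $\theta([\Pic^d])=d$ for every $d$. In particular,
$$H^1(K,J)=(\bbZ/N\bbZ)\cdot[\Pic^1]\oplus\ker\theta.$$
\end{teo}
\begin{proof}
Let $Y$ be a $J$-torsor over $K$. By Proposition \ref{P:split}, we can choose $y\in Y(F')$. The $K$-automorphisms $\tau$ and $\sigma$ of $F'$ act on $Y(F')$, and the differences $\tau^*y-y$ and $\sigma^*y-y$ belong to $J(F')\subset\Pic(C_{F'})$. We define
$$\theta([Y]):=\varphi'(\sigma^*y-y)-\varphi(\tau^*y-y).$$
If we replace $y$ by $y+x$ with $x\in J(F')$, the right hand side changes by $\deg x=0$, by \eqref{E:degree}. So $\theta$ is well defined. It is additive, because points of two torsors determine a point of their contracted product, and the corresponding differences add up. For $Y=\Pic^d$, formula \eqref{E:degree} gives $\theta([Y])=d$. Finally, $N[\Pic^1]=0$ because $\Pic^N$ contains the canonical class.
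\end{proof}

The homomorphism $\theta$ vanishes on $N H^1(K,J)$, and hence on all the divisible elements. This completes the proof of Theorem \ref{MainA}\eqref{A1}.

\begin{cor}\label{C:Morita}
\noindent
\begin{enumerate}
\item The image of $[\Pic^1]$ in $H^2_{\fl}(K,J[n])$ has order $\gcd(n,N)$.
\item Let $L/K$ be a finite extension. If $[\Pic^1_L]\in N H^1(L,J)$, then $N$ divides $[L:K]$. This is the case if $p=0$ and the abelianized fundamental exact sequence of $C_L$ splits.
\end{enumerate}
\end{cor}
\begin{proof}
The Kummer map embeds $H^1(K,J)/nH^1(K,J)$ into $H^2_{\fl}(K,J[n])$, so the first part follows from Theorem \ref{T:theta}. For the second part, apply $\theta\circ\Nm_{L/K}$ to $[\Pic^1_L]$. If $p=0$, the class of the abelianized fundamental exact sequence, reduced modulo $N$, is the Kummer image of $[\Pic^1_L]$ up to sign (see \cite{HS} and \cite[\S 4.2.2]{LLSS}). This gives the last assertion.
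\end{proof}

\subsection{Torsors ramified along divisors}

We now study the torsors that do not extend to $\cM_g$.

Let $U$ be a connected scheme, \'etale over $\cM_g$, with relative Jacobian $\cJ$. Fix a prime $\ell\neq p$ and an isomorphism $\bbZ_\ell(1)\cong\bbZ_\ell$. For a prime divisor $D\subset U$, let $K_D$ be the fraction field of the strict henselization of $\cO_{U,D}$. The group $J(K_D)$ is $\ell$-divisible and contains $J[\ell^\infty]$. So the Kummer sequence gives
\begin{equation}\label{E:local}
H^1(K_D,J)[\ell^\infty]=H^1(K_D,J[\ell^\infty])=\Hom(\bbZ_\ell(1),J[\ell^\infty])=J[\ell^\infty].
\end{equation}
A class coming from $K$ is invariant under the Galois group of $k(D)$. We thus get a \emph{residue homomorphism}
$$\partial_D:H^1(K,J)[\ell^\infty]\longrightarrow A_D:=\cJ(k(D))[\ell^\infty].$$

\begin{teo}\label{T:ramified}
\noindent
\begin{enumerate}
\item\label{ram1} For every prime $\ell\neq p$, the group $H^1(K,J)/\ell H^1(K,J)$ is infinite.
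\item\label{ram2} If $k=\bbC$, then $H^1(K,J)$ has no non-zero divisible subgroup.
\end{enumerate}
\end{teo}
\begin{proof}
Part \eqref{ram1}. Let $U$ be a non-empty affine open subscheme of $\cM_g$. For $j=1,2$, let $U_j\to U$ be the finite \'etale cover parametrizing the points of $\cJ$ of exact order $\ell^j$. Both covers are connected, since the moduli space of curves with a symplectic level $\ell^2$ structure is irreducible \cite[\S 5]{DM}. Multiplication by $\ell$ gives a cover $U_2\to U_1$ of degree $\ell^{2g}$. Let $\beta\in\cJ(U_1)$ be the tautological point.

Embed $U_1$ as a closed subvariety of an affine space, and let $f$ be a general affine linear function. By Bertini's theorem \cite[Thm. 6.3]{Jou}, the divisor $\wt D:=\{f=0\}\subset U_1$ is smooth and irreducible, and its inverse image in $U_2$ is irreducible. Two distinct points of $U_1$ impose independent conditions on $f$. So the pairs of distinct points of $\wt D$ with the same image in $U$ form a locus of dimension at most $\dim U-2$. Since $U_1\to U$ is \'etale, $\wt D$ maps birationally onto a prime divisor $D\subset U$. Hence $\beta$ gives an element $\beta_D\in A_D$. We have $\beta_D\notin\ell A_D$, because $U_2$ has no section over the generic point of $\wt D$.

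Push forward the Kummer class $(f)\in H^1(k(U_1),\mu_\ell)$ along the embedding $\mu_\ell\to J$ given by $\beta$, and take its norm down to $K$. We get a class $x_f\in H^1(K,J)[\ell]$. For any prime divisor $D'\subset U$, the algebra $k(U_1)\otimes_KK_{D'}$ is a product of copies of $K_{D'}$. So $\partial_{D'}(x_f)$ is the sum of the elements $\mathrm{ord}(f)\beta$ over these factors. Therefore
$$\partial_D(x_f)=\beta_D,\qquad \partial_{D'}(x_f)=0\ \text{ for } D'\neq D.$$
Choose inductively general functions $f_1,f_2,\dots$ whose associated divisors in $U$ are pairwise distinct. The residues show that the classes $x_{f_i}$ are linearly independent over $\bbZ/\ell\bbZ$ modulo $\ell H^1(K,J)[\ell^\infty]$. Since $H^1(K,J)$ is a torsion group, they are also independent modulo $\ell H^1(K,J)$.

\vspace{0.1cm}

Part \eqref{ram2}. We first show that every group $A_D$ is finite. By the Lang--N\'eron theorem, it is enough to show that $\cJ$ has no fixed part along $D$. Suppose that it has one. Then the curve $X$ at a general point of $D$ carries a non-zero form $\eta\in H^0(X,\omega_X)$ whose cup product with every tangent vector to $D$ vanishes. By Serre duality, the subspace $\eta\cdot H^0(X,\omega_X)\subset H^0(X,\omega_X^{2})$ lies in the conormal line of $D$. This is impossible, as this subspace has dimension $g$.

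Now let $\Delta$ be a divisible subgroup of $H^1(K,J)[\ell^\infty]$. All the residues vanish on $\Delta$, since the groups $A_D$ are finite. By \eqref{E:local}, a lift of an element of $\Delta$ to $H^1(K,J[\ell^\infty])$ is unramified along every prime divisor of every \'etale chart of $\cM_g$. By purity of the branch locus, it comes from
$$H^1(\cM_g,\cJ[\ell^\infty])=H^1(\Mod_g,H\otimes\bbQ_\ell/\bbZ_\ell),$$
where $\Mod_g$ is the mapping class group and $H$ is the first integral homology of a surface of genus $g$. This group is finite, because $H^1(\Mod_g,H)=0$ (see \cite{Mor} and \cite[Prop. 23]{HR}) and $H^2(\Mod_g,H)$ is finitely generated. So $\Delta$ is finite and divisible, that is, $\Delta=0$. This holds for every $\ell$, which proves the assertion.
\end{proof}

\begin{rmk}\label{R:fields}
Let $k_0$ be a field with algebraic closure $k$, and let $K_0$ be the function field of $\cM_g$ over $k_0$. Composing $\theta$ with restriction from $K_0$ to $K$, we see that Theorem \ref{T:theta} and Corollary \ref{C:Morita} hold over $K_0$.

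If $k_0$ is infinite, Theorem \ref{T:ramified}\eqref{ram1} also holds over $K_0$. Indeed, $U_1$ descends to $k_0$ as the scheme of the embeddings $\mu_\ell\to\cJ$, and the functions $f_i$ can be chosen over $k_0$. The classes $x_{f_i}$ then come from $K_0$.
\end{rmk}

\section{Principal bundles and gerbes on the generic curve}

In this last section we deduce Theorem \ref{MainC} from the existence of $\theta$.

Let $G$ be a reductive group with center $\mathscr Z(G)$. The stack of $G$-bundles on $C$ is smooth over $K$. It is the disjoint union of the substacks $\Bun_G^\delta(C)$ for $\delta\in\pi_1(G)$, functorially in $G$ (see \cite{Hof} and \cite[Thm. 3.1.1]{FV}). The rigidification morphism $\Bun_G^\delta(C)\to\Bunr_G^\delta(C)$ is a gerbe banded by $\mathscr Z(G)$.

\begin{teo}\label{T:bundles}
Let $\delta\in\pi_1(G)$.
\begin{enumerate}
\item\label{bun1} If $\delta\in N\pi_1(G)$, then $C$ carries a $G$-bundle of type $\delta$.
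\item\label{bun2} If $\Bunr_G^\delta(C)$ has a point over a finite extension $L/K$, then $[L:K]\,\delta\in N\pi_1(G)$.
\end{enumerate}
\end{teo}
\begin{proof}
Part \eqref{bun1}. Write $\delta=N\delta_0$ and lift $\delta_0$ to a cocharacter $\Gm\to G$. The $G$-bundle induced from $\omega_C$ by this cocharacter has type $\delta$.

Part \eqref{bun2}. Choose a central extension of reductive groups
$$1\to S\to\wt G\to G\to1,$$
where $S$ is a torus and the derived subgroup of $\wt G$ is simply connected. Then $\pi_1(\wt G)=X_*(\wt G^{\ab})$ is a lattice, and the sequence
$$0\to X_*(S)\to\pi_1(\wt G)\to\pi_1(G)\to0$$
is exact. Fix a lift $\wt\delta\in\pi_1(\wt G)$ of $\delta$. The morphism $\Bun_{\wt G}^{\wt\delta}(C)\to\Bun_G^\delta(C)$ is smooth, since $H^2(C,\cO_C)=0$, and it is surjective by Tsen's theorem. So it has sections \'etale locally.

Let $V$ be a $K$-scheme and let $P$ be a $G$-bundle of type $\delta$ on $C\times_KV$. Consider the isomorphism classes of pairs formed by a $\wt G$-bundle $\wt P$ of type $\wt\delta$ and an isomorphism $\wt P/S\cong P$. Let $Y_P$ be the associated fppf sheaf on $V$. Two such pairs differ by a unique $S$-bundle, which has degree zero. Hence $Y_P$ is a torsor under $J\otimes X_*(S)$. The map $\wt P\mapsto\wt P^{\ab}$ identifies the induced torsor under $J\otimes\pi_1(\wt G)$ with the base change to $V$ of the torsor induced from $\Pic^1$ by $\wt\delta:\bbZ\to\pi_1(\wt G)$.

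These constructions are functorial in $P$ and in $V$. A section of $\mathscr Z(G)$ over $V$ lifts fppf locally to $\mathscr Z(\wt G)$, so it acts trivially on $Y_P$. Therefore the torsor and the identification descend from $\Bun_G^\delta(C)$ to $\Bunr_G^\delta(C)$. Pulling them back to the given $L$-point, we find that
$$[\Pic^1_L]\otimes\wt\delta\ \in\ \mathrm{Im}\Big(H^1(L,J)\otimes X_*(S)\to H^1(L,J)\otimes\pi_1(\wt G)\Big).$$
Thus $[\Pic^1_L]\otimes\delta=0$ in $H^1(L,J)\otimes\pi_1(G)$. Applying $\theta\circ\Nm_{L/K}$ to the first factor, we obtain $[L:K]\,\delta=0$ in $\pi_1(G)/N\pi_1(G)$.
\end{proof}

The \emph{degree} of a class in $H^2_{\fl}(C,\mu_n)$ is its image in
$$H^2_{\fl}(C_{\ov K},\mu_n)=\Pic(C_{\ov K})/n\Pic(C_{\ov K})=\bbZ/n\bbZ.$$

\begin{teo}\label{T:gerbes}
\noindent
\begin{enumerate}
\item\label{ger1} The image of the degree map $H^2_{\fl}(C,\mu_n)\to\bbZ/n\bbZ$ is generated by $N$.
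\item\label{ger2} Let $k=\bbC$ and let $U$ be a non-empty open subscheme of $\cM_g$. Then the class of a fiber of the universal curve $\cC_U\to U$ is divisible by $N$ in $H_2(\cC_U(\bbC),\bbZ)$.
\end{enumerate}
\end{teo}
\begin{proof}
Part \eqref{ger1}. The class of $\omega_C$ has degree $N$. Conversely, let $\mathcal X\to C$ be a $\mu_n$-gerbe, and let $d$ be an integer representing its degree. Since $\Br(C_{K^s})=0$ by \cite[Cor. 5.8]{Gro}, over $K^s$ the gerbe $\mathcal X$ is the gerbe of the $n$-th roots of a line bundle of degree $d$. So there are line bundles of weight one on $\mathcal X_{K^s}$ whose $n$-th power is the pull-back of a line bundle of degree $d$ on $C_{K^s}$.

The isomorphism classes of these line bundles form a Galois set on which $J(K^s)$ acts simply transitively. This defines a $J$-torsor $Y$, and taking $n$-th powers shows that $n[Y]=[\Pic^d]$. Hence $d\equiv n\,\theta([Y])\pmod N$. Therefore $d\in n\bbZ+N\bbZ$, as required.

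Part \eqref{ger2}. Suppose that the class of a fiber is not divisible by $N$. Then some homomorphism $H_2(\cC_U(\bbC),\bbZ)\to\bbZ/N\bbZ$ does not vanish on it. By the universal coefficient theorem and the comparison theorem, this homomorphism comes from a class in $H^2(\cC_U,\mu_N)$. The restriction of this class to $C$ has non-zero degree, which contradicts \eqref{ger1}.
\end{proof}

\end{document}
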